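\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HCn}{{\rm H}_\C^n}
\newcommand{\U}{{\rm U}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill$\Box$\medskip}

\title{Involution length for complex hyperbolic isometries\\ with respect to a single conjugacy class}
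\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We factor complex hyperbolic isometries into holomorphic involutions whose fixed loci all have the same codimension $d$. The resulting length of $\PU(n,1)$ is $L$ or $L+1$, where $L=\lceil n(n+1)/(d(n+1-d))\rceil$, and it is $L$ for all but $o(\sqrt n)$ values of $d$. It equals 4 for at least one $d$ in each dimension $n\geqslant2$ and for $(1+o(1))\sqrt n$ values in all, and it equals $n+2$ for central involutions.
\end{abstract}

\section{Introduction}

An isometric involution of a negatively curved symmetric space is the reflection in a totally geodesic subspace. For holomorphic involutions of complex hyperbolic space $\HCn$, $n\geqslant2$, this subspace is complex, and its codimension is a complete conjugacy invariant. So the involutions of $\PU(n,1)$ form $n$ conjugacy classes $\cC_1,\dots,\cC_n$, indexed by the complex codimension of the fixed locus. The class $\cC_1$ consists of the \emph{complex symmetries}, and $\cC_n$ of the \emph{central involutions}.

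Since $\PU(n,1)$ is simple, each class generates it. We denote by $\ell(n,d)$ the least $m$ such that every element of $\PU(n,1)$ is a product of at most $m$ elements of $\cC_d$. The \emph{involution length} is defined in the same way with all classes allowed at once, so it is at most $\min_d\ell(n,d)$.

Following the work of Basmajian and Maskit \cite{BM} on real space forms, Paupert and Will proved in \cite{PW} that $\PU(2,1)$ has involution length 4, and that the value is unchanged if only central involutions, or only complex symmetries, are used. For $n\geqslant3$ they bounded the involution length by 8, using results of Gongopadhyay and Thomas \cite{GT}. Wang and Yang \cite{WY} recently showed that it is 4 for all $n\geqslant3$; they also point out that the bound 5 follows from B\"unger's thesis \cite{Bu}. These higher-dimensional statements do not prescribe the classes of the factors. Our main result treats every class in every dimension. Put
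$$L=L(n,d)=\left\lceil\frac{n(n+1)}{d(n+1-d)}\right\rceil,\qquad r=\min(d,n+1-d).$$

\begin{thm}\label{main}
For all $n\geqslant2$ and $1\leqslant d\leqslant n$ we have $L\leqslant\ell(n,d)\leqslant L+1$. The equality $\ell(n,d)=L$ holds whenever
\begin{equation}\label{criterion}
Lr\geqslant\frac{n(n+1)}{n+1-r}+3,
\end{equation}
and it holds for all but $o(\sqrt n)$ values of $d$ as $n\to\infty$.
\end{thm}

For instance $\ell(99,20)=7$. The next result strengthens the four-involution theorem: the four factors can be taken in a single class, and the classes which work are given by a sharp threshold.

\begin{thm}\label{four}
(1) If $n\geqslant2$ and $|n+1-2d|\leqslant1$, then $\ell(n,d)=4$.\\
(2) Let $\e>0$. If $n$ is large enough and $|n+1-2d|\leqslant(1-\e)\sqrt n$, then $\ell(n,d)=4$.\\
(3) If $|n+1-2d|>\sqrt{n+1}$, then $\ell(n,d)\geqslant5$.
\end{thm}

One might hope that $\ell(n,d)=L$ always, or at least whenever the fraction defining $L$ is not an integer. Both guesses are false, so neither bound in Theorem~\ref{main} can be improved in general.

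\begin{thm}\label{extreme}
(1) For all $n\geqslant2$, $\ell(n,1)=\ell(n,n)=n+2=L+1$. In particular the central involution length of $\PU(n,1)$ is $n+2$.\\
(2) If $n\equiv3\pmod4$, then $\ell(n,n-1)=(n+5)/2=L+1$.
\end{thm}

Part (1) answers, for $\HCn$, the question with which \cite{PW} opens. It is a projective counterpart of the results of Djokovi\'c and Malzan \cite{DM} on products of reflections in $\U(p,q)$; our proof does not use them. For the $o(\sqrt n)$ classes not settled by these three theorems, we do not decide between $L$ and $L+1$.

Our method has two steps. We first attach a matrix $\theta(g)\in\U(n-1)$ to each isometry $g$ that moves a given boundary point. We show that $g$ is a product of $m$ involutions as soon as $\theta(g)$ is a product of $m$ involutions and $m-3$ suitably normalized complex reflections. Each of these reflections is the holonomy of an ideal triangle, so this step extends the use of ideal triangles in Section 7.1 of \cite{PW}. It handles elliptic, parabolic and loxodromic isometries at once.

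We then solve the problem in $\U(n-1)$ with parabolic bundles on $\C P^1$, following the approach of Agnihotri--Woodward \cite{AW} and Belkale \cite{Be} to products of unitary matrices. When all weights are $0$ or $1/2$, slope stability is governed by the antisymmetric part of the Euler form. This lets us adapt Schofield's argument \cite{Sch} for Schur roots of quivers, and leaves enough room to reach every conjugacy class.

Section~\ref{sec-classical} collects elementary facts on unitary matrices, and Section~\ref{sec-hyp} contains the reduction to $\U(n-1)$. The compact problem is solved in Section~\ref{sec-bundles}. In Section~\ref{sec-lower} we obtain lower bounds from complex reflections in a point. The theorems are deduced in Section~\ref{sec-length}.

\section{Some facts on unitary matrices}\label{sec-classical}

Throughout the paper $M=n-1$ and $N=n+1$. For $0\leqslant e\leqslant M$, let $\cI_e$ be the set of $u\in\U(M)$ with $u^2=I$ and $\dim\ker(u+I)=e$. The symbol $R_t$ stands for any unitary map that multiplies some line by $e^{2\pi it}$ and fixes its orthogonal complement pointwise; the line may change from one occurrence to the next. We set
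$$\cR=\{e^{i\pi(t-1/2)}R_t:\ 0\leqslant t\leqslant1\},\qquad \cP_m(e)=\cI_e^{\,m}\,\cR^{m-3}\quad(m\geqslant3),$$
where powers denote product sets. These sets are compact and invariant under conjugation, so the order of the factors does not matter. Note that $\cI_1\subset\cR$ and $\cI_{M-e}=-\cI_e$.

\begin{prop}\label{diagonal}
(1) $\cP_4(\lfloor M/2\rfloor)=\U(M)$.\\
(2) $\cP_{M+3}(0)=\U(M)$.
\end{prop}

\Pf (1) The determinant maps $\cR$ onto the unit circle, so it suffices to show that ${\rm SU}(M)\subset\cI_{\lfloor M/2\rfloor}^{\,4}$. This is a theorem of Lim, Lu and Ye \cite{LLY}; we recall a proof by a classical device (compare \cite{R}). If $\lambda_1\cdots\lambda_M=1$ and $b_i=\lambda_1\cdots\lambda_i$, then
$$\diag(\lambda_1,\dots,\lambda_M)=\diag(b_1,b_1^{-1},b_3,b_3^{-1},\dots)\,\diag(1,b_2,b_2^{-1},b_4,\dots).$$
After reordering, each factor consists of $\lfloor M/2\rfloor$ blocks $\diag(z,z^{-1})$, and one more entry $1$ if $M$ is odd. Each block is a product of two unitary reflections of order 2.

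(2) Let $u$ have eigenvalues $e^{2\pi ia_j}$, and let $t_j(\phi)$ be the fractional part of $a_j-\phi$. The function $2\phi-\sum_j(t_j(\phi)-\frac12)$ is piecewise linear and left continuous, all its jumps are downward, and it tends to $\pm\infty$ as $\phi\to\pm\infty$. So it has a zero $\phi$. There $u=e^{2\pi i\phi}\prod_jR_{t_j}=\prod_je^{i\pi(t_j-1/2)}R_{t_j}$, where the lines are eigenlines of $u$. \EPf

\begin{lem}\label{monotone}
Suppose that $R_{t_1}\cdots R_{t_h}=e^{2\pi i\tau}I$ with $t_j\in[0,1]$ and $0<\tau<1$. Then $\sum t_j-M\tau$ is a nonnegative integer. If it is zero, then $t_j\leqslant\tau$ for all $j$.
\end{lem}

\Pf Join $I$ to the product by increasing the parameters from $0$ to $t_j$, one after the other. Along this piecewise analytic path $U'=2\pi iUP$, where $P$ is an orthogonal projection of rank one. By first order perturbation theory the eigenvalues can be written $e^{2\pi ia_i}$, with $a_i$ continuous, nondecreasing and initially zero. At the end $\sum a_i=\sum t_j$, and each $a_i$ lies in $\tau+\Z_{\geqslant0}$. This gives the first claim. In the equality case all $a_i$ end at $\tau$, and one of them has passed through $t_1$, so $t_1\leqslant\tau$. As the product is scalar, we may permute the factors cyclically. \EPf

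Let $\Pi$ be the polytope of all $x\in\R^M$ such that
$$x_1\geqslant\dots\geqslant x_M,\qquad\sum_i x_i=0,\qquad x_1+\dots+x_k\leqslant\frac{k(M-k)}{2M}\quad(0<k<M).$$
The cases $k=1$ and $k=M-1$ show that $x_1-x_M<1$ on $\Pi$. For $J\subset\{1,\dots,M\}$, let $c(J)$ be the number of pairs $i<j$ with $i\in J$ and $j\notin J$.

\begin{lem}\label{polytope}
(1) Every $u\in\U(M)$ can be written $e^{2\pi i\phi}U^{-1}$, where $\phi\in[0,1]$ and $U$ has eigenvalues $e^{2\pi ix_1},\dots,e^{2\pi ix_M}$ for some $x\in\Pi$.\\
(2) For all $x\in\Pi$ and all $J$, we have $2M\sum_{i\in J}x_i\leqslant c(J)$.
\end{lem}

\Pf (1) Write the eigenvalues of $u^{-1}$ as $e^{2\pi ia_i}$, choosing $a\in\R^M$ so that its orthogonal projection $x$ to $\{\sum x_i=0\}$ has least norm. Arrange the coordinates in decreasing order. Subtracting 1 from $a_1,\dots,a_k$ changes $|x|^2$ by $k(M-k)/M-2(x_1+\dots+x_k)$. This is nonnegative, so $x\in\Pi$.

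(2) We may assume that $x$ is a vertex. Each $k$ with $0<k<M$ contributes two defining inequalities: $x_k\geqslant x_{k+1}$ and the bound on the $k$-th partial sum. They cannot both be equalities, because $k(M-k)$ is strictly concave. A vertex satisfies at least $M-1$ equalities, hence exactly one for each $k$. Thus $\{1,\dots,M\}$ splits into intervals $(a,b]$ on which $x$ is constant, and at whose ends the partial sums attain their bounds. On such an interval $2Mx_i=(M-b)-a$. This is the number of indices $j$ in later intervals minus the number in earlier ones. When we sum over $i\in J$, the pairs with $j\in J$ cancel, and what remains is at most $c(J)$. \EPf

\section{Complex hyperbolic space and its involutions}\label{sec-hyp}

\subsection{Basic definitions}

We use the Siegel model (see \cite{G}), in which $\C^{n,1}=\C\oplus\C^M\oplus\C$ carries the Hermitian form $2{\rm Re}(z_1\overline{z_{n+1}})+|z_2|^2+\dots+|z_n|^2$, linear in its first argument. Let $q_\infty$ and $q_0$ be the boundary points given by the first and last basis vectors. Consider the block matrices
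$$T_{v,b}=\begin{bmatrix}1&-v^*&b\\0&I&v\\0&0&1\end{bmatrix},\qquad w=\begin{bmatrix}0&0&-1\\0&I&0\\-1&0&0\end{bmatrix},$$
$D_a=\diag(a,I,a^{-1})$ and $\hat u=\diag(1,u,1)$, where $v\in\C^M$, $2{\rm Re}\,b=-|v|^2$, $a>0$ and $u\in\U(M)$. The same letters denote the corresponding isometries.

The Heisenberg translations $T_{v,b}$ act simply transitively on $\partial\HCn\setminus\{q_\infty\}$. The products $T_{v,b}D_a$ form a group $S$, which is transitive on $\HCn$. Each $\hat u$ normalizes $S$ and commutes with $w$ and $D_a$, and $wD_aw=D_a^{-1}$. The stabilizer of $q_\infty$ in $\PU(n,1)$ consists of the elements $s\hat u$ with $s\in S$. Its complement $\Omega$ consists of the elements $sw\hat us'$ with $s,s'\in S$ (the Bruhat decomposition).

\subsection{The rotational part of an isometry}

A lift of $g\in\Omega$ to $\U(n,1)$ has the form below, with $c\neq0$, and we define $\theta(g)$ by
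$$\begin{bmatrix}*&*&*\\y&X&*\\c&z&*\end{bmatrix},\qquad\theta(g)=-\frac{|c|}{c}\,\bigl(X-c^{-1}yz\bigr).$$
This does not depend on the lift, and is continuous on $\Omega$. Row and column operations show that $\theta(sgs')=\theta(g)$ for $s,s'\in S$, and that $\theta(\hat u_1g\hat u_2)=u_1\theta(g)u_2$. Since $\theta(w)=I$, we get $\theta(sw\hat us')=u\in\U(M)$.

\begin{lem}\label{theta}
(1) The elements of $\cC_d$ exchanging $q_0$ and $q_\infty$ are the $D_aw\hat u$ with $u\in\cI_{d-1}$. Consequently $\theta(\cC_d\cap\Omega)=\cI_{d-1}$.\\
(2) Let $g,h\in\Omega$, and let $h'$ range over the $S$-conjugates of $h$ with $gh'\in\Omega$. Then the set of values of $\theta(gh')$ is $\theta(g)\,\cR\,\theta(h)$.
\end{lem}

\Pf (1) An isometry exchanging the two points has the form $D_aw\hat u$, and is conjugate to $w\hat u$ by $D_{\sqrt a}$. It is an involution if and only if $u^2=I$. In that case $w\hat u$ fixes the negative vector $(1,0,-1)$, and its $(-1)$-eigenspace has dimension $1+\dim\ker(u+I)$. Every involution in $\Omega$ is $S$-conjugate to one that exchanges $q_0$ and $q_\infty$.

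(2) Write $g=s_1\hat u_1ws_2$, $h=s_3w\hat u_2s_4$ and $h'=shs^{-1}$. Then $s_2ss_3=T_{v,b}D_a$ is an arbitrary element of $S$, and $gh'\in S\hat u_1(wT_{v,b}w)\hat u_2S$. Now
$$wT_{v,b}w=\begin{bmatrix}1&0&0\\-v&I&0\\b&v^*&1\end{bmatrix},$$
so $gh'\in\Omega$ if and only if $b\neq0$. Write $b=|b|e^{-i\pi(t+1/2)}$ with $t\in[0,1]$. Since $1+|v|^2/b=-\bar b/b=e^{2\pi it}$, we find
$$\theta(wT_{v,b}w)=-\frac{|b|}{b}\Bigl(I+\frac{vv^*}{b}\Bigr)=e^{i\pi(t-1/2)}R_t.$$
All values of $t$ and all lines occur, with $v=0$ for $t=0,1$. \EPf

Here $\pi(t-\frac12)$ is the Cartan invariant of the ideal triangle $(q_\infty,q_0,T_{v,b}q_0)$.

\subsection{Products of involutions}

\begin{prop}\label{reduction}
Let $m\geqslant3$ and $g\in\Omega$.\\
(1) If $\theta(g)\in\cP_m(d-1)$, then $g$ is a product of $m$ elements of $\cC_d$.\\
(2) If $g=\sigma_1\cdots\sigma_m$ with $\sigma_i\in\cC_d$, and both $\sigma_1$ and $\sigma_2$ exchange $q_0$ and $q_\infty$, then $\theta(g)\in\cP_m(d-1)$.
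\end{prop}

\Pf (1) Write $\theta(g)=u_1u_2u$ with $u_1,u_2\in\cI_{d-1}$ and $u\in\cI_{d-1}(\cR\,\cI_{d-1})^{m-3}$. By Lemma~\ref{theta} and induction, $u=\theta(h)$ for some product $h\in\Omega$ of $m-2$ elements of $\cC_d$. After conjugating $g$ and $h$ separately by elements of $S$, we may assume that $g=sw\hat u_1\hat u_2\hat u$ and $h=s'w\hat u$ with $s,s'\in S$. A further conjugation of $h$ by $D_{a'}$ replaces $s'$ by $D_{a'}s'D_{a'}$. We can therefore arrange that
$$gh^{-1}=T_{v,b}D_a\hat u_1\hat u_2\quad\mbox{with }a\neq1.$$
This is a Heisenberg similarity of ratio different from 1, so it has a second fixed point on the boundary. Conjugating by the Heisenberg translation which takes that point to $q_0$, we obtain $D_a\hat u_1\hat u_2=(D_aw\hat u_1)(w\hat u_2)$, a product of two elements of $\cC_d$.

(2) By Lemma~\ref{theta}(1), $\theta(g)\in\cI_{d-1}^{\,2}\,\theta(\sigma_3\cdots\sigma_m)$. If $\sigma_i$ and $\sigma_i\cdots\sigma_m$ lie in $\Omega$ for all $i\geqslant3$, we conclude by Lemma~\ref{theta}(2). These conditions can be achieved by arbitrarily small perturbations of $\sigma_m,\dots,\sigma_3$ in turn, since each one excludes a proper analytic subset of the connected manifold $\cC_d$. The general case follows because $\theta$ is continuous and $\cP_m(d-1)$ is closed. \EPf

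Every $g\neq1$ has a conjugate in $\Omega$, and $\cI_{d-1}=\pm\cI_{r-1}$. This gives:

\begin{cor}\label{upper}
If $\cP_m(r-1)=\U(M)$, then $\ell(n,d)\leqslant m$.
\end{cor}

\section{Products of conjugacy classes in the unitary group}\label{sec-bundles}

\subsection{Parabolic bundles}

Fix $h$ distinct points of $\C P^1$. A \emph{marked bundle} $E$ is a holomorphic vector bundle $\cE$ on $\C P^1$ with a subspace $W_i$ of the fibre at each of these points. We regard it as a parabolic bundle with weights $\frac12$ and $0$, and put
$$\pdeg E=\deg\cE+\tfrac12\sum_i\dim W_i.$$
Subbundles and quotients are marked by the intersections with, and the images of, the $W_i$. Morphisms must respect the subspaces. We call $E$ \emph{simple} if its only endomorphisms are scalars. Stability refers to the slope $\pdeg/\rk$. Stable marked bundles are simple, and every marked bundle has a filtration by subbundles whose successive quotients are stable with nonincreasing slopes (refine the Harder--Narasimhan filtration).

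We also fix some further points, indexed by $\nu$, each with a complete flag $0=V_0\subset V_1\subset\dots\subset V_M$ in the fibre of a marked bundle $E$ of rank $M$. For a subbundle $F$, let $J_\nu(F)$ be the set of $i$ such that $F\cap V_i\neq F\cap V_{i-1}$ at the point $\nu$. We use the Mehta--Seshadri theorem \cite{MS} in the following form; see \cite{Si,AW,Be} for genus zero and real weights.

\begin{thm}[Mehta--Seshadri]\label{MS}
For each $\nu$ let $x^\nu_1\geqslant\dots\geqslant x^\nu_M>x^\nu_1-1$ be real numbers, and let $M\tau=\pdeg E+\sum_{\nu,i}x_i^\nu$. Suppose that every subbundle $F$ with $0<\rk F<M$ satisfies
\begin{equation}\label{semistable}
\pdeg F+\sum_\nu\sum_{i\in J_\nu(F)}x_i^\nu\leqslant\tau\rk F.
\end{equation}
Then there are $u_i\in\cI_{\dim W_i}$, and $U_\nu\in\U(M)$ with eigenvalues $e^{2\pi ix^\nu_1},\dots,e^{2\pi ix^\nu_M}$, such that $u_1\cdots u_h\prod_\nu U_\nu=e^{2\pi i\tau}I$.
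\end{thm}

(The usual statement has weights in $[0,1)$ and $\tau=0$. One reduces to it by adding a constant to the weights at each point, adding a point with a single weight, and tensoring by a line bundle. These operations preserve semistability and change the monodromy by scalars.)

Let $F$ and $Q$ be marked bundles of ranks $k$ and $l$, with underlying bundles $\cF$ and $\cQ$ and subspaces of dimensions $f_i$ and $q_i$. Their Euler form is
$$\chi(F,Q)=kl+k\deg\cQ-l\deg\cF-\sum_if_i(l-q_i).$$
By Riemann--Roch, the space of morphisms $F\to Q$ has dimension at least $\chi(F,Q)$. Regrouping terms gives $\chi(F,Q)=k\pdeg Q-l\pdeg F+B(F,Q)$, where
$$B(F,Q)=kl-\tfrac12\sum_i\bigl(f_i(l-q_i)+q_i(k-f_i)\bigr)$$
is \emph{symmetric}. Write $K=\pdeg E$, and put $y(P)=K\rk P-M\pdeg P$ for any marked bundle $P$. If $F\subset E$ and $Q=E/F$, then
\begin{equation}\label{euler}
\chi(F,Q)=B(F,Q)+y(F),\qquad\chi(Q,F)=B(F,Q)-y(F).
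\end{equation}

We say that $E$ is \emph{generic} if $\cE$ is a sum of line bundles whose degrees differ by at most one, and the subspaces and flags are chosen outside a suitable countable union of proper subvarieties. Such an $E$ exists for any prescribed $\deg\cE$ and $\dim W_i$. The following dimension count is standard.

\begin{lem}\label{generic}
If $E$ is generic, every subbundle $F$ satisfies $\chi(F,E/F)\geqslant\sum_\nu c(J_\nu(F))$.
\end{lem}

\Pf The bundle $\cF^*\otimes\cQ$ is a quotient of $\cE^*\otimes\cE$, which has no $H^1$, so it has no $H^1$ either. Hence the subbundles of given rank and degree form a smooth variety of dimension $kl+k\deg\cQ-l\deg\cF$. Taking fibres maps this variety to a product of Grassmannians. There the condition $\dim(F\cap W_i)=f_i$ has codimension $f_i(l-q_i)$, and the condition $J_\nu(F)=J$ has codimension $c(J)$. By Kleiman's theorem \cite{Kl}, a general translate of a subvariety misses the image of a variety whose dimension is less than its codimension. There are only countably many choices of numerical data. \EPf

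\subsection{Products of five or more involutions}

\begin{lem}\label{simple}
Let $E$ be generic with $\cE$ trivial. Suppose that $1\leqslant\dim W_i\leqslant e$ for all $i$, and put $\Delta=\sum\dim W_i$. If $\Delta(M-e)>M^2$, or if $e=1$ and $\Delta>M$, then $E$ is simple.
\end{lem}

\Pf Endomorphisms of $E$ are constant matrices preserving every $W_i$. In the second case the $W_i$ contain a projective frame, and we are done.

In the first case, view a subspace $F\subset\C^M$ of dimension $k$, $0<k<M$, as a constant subbundle. Put $l=M-k$, $e_i=\dim W_i$ and $a=a(F)=\sum f_i$. By concavity of $s(1-s)$,
$$\sum_if_i(e_i-f_i)\leqslant e\sum_ie_i\,\frac{f_i}{e_i}\Bigl(1-\frac{f_i}{e_i}\Bigr)\leqslant ea\Bigl(1-\frac a\Delta\Bigr).$$
If $a\geqslant\Delta k/M$, the right side is at most $eal/M$, and
$$\chi(F,E/F)=kl-al+\sum_if_i(e_i-f_i)\leqslant kl-al\,\frac{M-e}M\leqslant kl\Bigl(1-\frac{\Delta(M-e)}{M^2}\Bigr)<0,$$
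contrary to Lemma~\ref{generic}. So $a(F)<\Delta k/M$ for all such $F$. If $E$ were not simple, it would have a nonzero singular endomorphism, with kernel $F$ and image $F'$ say. Then $\Delta\leqslant a(F)+a(F')<\Delta$, which is absurd. \EPf

\begin{prop}\label{five}
Let $m\geqslant5$ and $2\leqslant r\leqslant N/2$. Suppose that $(mr-5)(n-r)>(n-1)^2$, or that $r=2$ and $2m-5\geqslant n$. Then $\cP_m(r-1)=\U(M)$.
\end{prop}

\Pf Let $E$ be generic, with $\cE$ trivial, with $m$ subspaces of dimension $r-1$ and $m-5$ of dimension 1, and with three flags. By Lemma~\ref{simple} it is simple. Let $F$ be a proper nonzero subbundle and $Q=E/F$. A nonzero morphism $Q\to F$ would give a nonzero nilpotent endomorphism of $E$, so $\chi(Q,F)\leqslant0$. By \eqref{euler} and Lemmas~\ref{generic} and \ref{polytope}(2), for all $x^1,x^2,x^3\in\Pi$ we have
$$2y(F)=\chi(F,Q)-\chi(Q,F)\geqslant\sum_\nu c(J_\nu(F))\geqslant2M\sum_\nu\sum_{i\in J_\nu(F)}x^\nu_i.$$
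This is \eqref{semistable}. It remains true if a constant is added to all coordinates of an $x^\nu$.

Let $u=e^{2\pi i\phi}U^{-1}$ and $x\in\Pi$ be as in Lemma~\ref{polytope}(1), and let $|t|\leqslant\frac12$. Take $x^3=x$, and let $x^1=x^2$ be $(t,0,\dots,0)$ if $t\geqslant0$ and $(0,\dots,0,t)$ if $t<0$. These vectors lie in $\Pi$ once their mean is subtracted. Theorem~\ref{MS} gives, after a conjugation,
$$e^{2\pi i(K+2t)/M}U^{-1}\in\cI_{r-1}^{\,m}\,\cI_1^{\,m-5}R_tR_t.$$
Now $\cI_1\subset\cR$, and $-e^{2\pi it}R_tR_t\in\cR^2$ (use $R_t=R_{t+1}$ if $t<0$). Therefore
$$-e^{2\pi i(t+(K+2t)/M)}U^{-1}\in\cP_m(r-1).$$
As $t$ runs over $[-\frac12,\frac12]$ the scalar covers the unit circle, so $u\in\cP_m(r-1)$. \EPf

\subsection{Products of four involutions}

With four involutions there is only one factor from $\cR$. We keep its parameter close to $\frac12$ and vary the degree of the bundle instead. The next lemma provides suitable degrees.

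\begin{lem}\label{lattice}
Let $0<\delta<\frac14$. If $M$ is large enough, then for every $\phi\in[0,1]$ there is an integer $K$ with $|K/M-\phi|<\delta/3$ and the following property. If $k>0$ and $z$ are integers with $|z|\leqslant(1-4\delta)\sqrt M$, and $z$ is congruent to $Kk$ or $(K+1)k$ modulo $M$, then
$$k\geqslant(1-\delta)\sqrt M\quad\mbox{and}\quad|z|\leqslant\delta k.$$
\end{lem}

\Pf Fix a prime $p>4/\delta$, and choose an integer $a$ with $0<a<p$ and $|\phi-a/p|\leqslant1/p$. Implied constants depend only on $\delta$ and $p$. Choose integers $X_0,Y_0\in[\sqrt M,\sqrt M+p)$ with $aX_0\equiv-1$ and $Y_0\equiv-aM$ modulo $p$. Let $X=X_0+ps$ and $Y=Y_0-ps$, where $s\geqslant0$ is the least integer for which $XY\leqslant M$. Since $XY=X_0Y_0+ps(Y_0-X_0)-p^2s^2$, we have $s=O(M^{1/4})$ and, by minimality, $XY=M+O(M^{1/4})$.

Put $K=(Y+aM)/p$, so that $K/M=a/p+o(1)$. The vectors $(X,(aX+1)/p)$ and $(p,a)$ form a basis of $\Z^2$. Applying $(k,k')\mapsto(k,Kk-Mk')$, we see that the lattice $\{(k,z):z\equiv Kk\bmod M\}$ has the basis
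$$v_1=\Bigl(X,\frac{XY-M}p\Bigr)=\sqrt M\bigl((1,0)+o(1)\bigr),\qquad v_2=(p,Y)=\sqrt M\bigl((0,1)+o(1)\bigr).$$
The lattice for $K+1$ is its image under $(k,z)\mapsto(k,z+k)$. The images of $v_1-v_2$ and $v_2$ form a basis of it with the same asymptotics.

Let $(k,z)$ be as in the statement. If $k\geqslant\sqrt M/\delta$, both conclusions are clear. Otherwise the coordinates $(c_1,c_2)\in\Z^2$ of $(k,z)$ in the relevant basis are bounded, and $(k,z)=\sqrt M((c_1,c_2)+o(1))$. For large $M$ the bound on $z$ forces $c_2=0$, and then $c_1\geqslant1$. The conclusions follow. \EPf

\begin{prop}\label{threshold}
Let $0<\delta<\frac14$. If $M$ is large enough and $0\leqslant M-2e\leqslant(1-4\delta)\sqrt M$, then $\cP_4(e)=\U(M)$.
\end{prop}

\Pf Put $j=M-2e$. Let $u=e^{2\pi i\phi}U^{-1}$ and $x\in\Pi$ be as in Lemma~\ref{polytope}(1), and take $K$ from Lemma~\ref{lattice}. For large $M$ there is a $t$ with
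$$|t-\tfrac12|\leqslant\delta,\qquad\phi=\tfrac12(t-\tfrac12)+(K+t)/M.$$
Let $E$ be generic, with four subspaces of dimension $e$, with $\pdeg E=K$, and with two flags carrying the weights $x^1=(t,0,\dots,0)$ and $x^2=x$. If \eqref{semistable} holds, then $e^{2\pi i(K+t)/M}U^{-1}\in\cI_e^{\,4}R_t$, and multiplying by $e^{i\pi(t-1/2)}$ gives $u\in\cP_4(e)$. We verify \eqref{semistable} in three steps.

\smallskip\noindent\emph{Step 1: reduction to an additive inequality.} For a marked bundle $P$ of rank $k$ with subspaces of dimensions $f_i$, set
$$b(P)=\tfrac12\sum_{i=1}^4\Bigl(\frac k2-f_i\Bigr),\qquad y'(P)=M\pdeg P-(K+1)k.$$
Like $y$ and $\rk$, these are additive in exact sequences. Let $F\subset E$ and $Q=E/F$ have ranks $k,l>0$. As there are four marked points, $B(F,Q)=\sum_i(\frac k2-f_i)(\frac l2-q_i)$, and the two factors in each term add up to $j/2$. Hence
\begin{equation}\label{Bbound}
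B(F,Q)\leqslant j\,b(F)\quad\mbox{and}\quad B(F,Q)\leqslant j\,b(Q).
\end{equation}
Note also that $y'(Q)=y(F)-l$. Let $V_1$ be the line of the first flag, and put $\xi=2M\sum_{i\in J_2(F)}x_i$.

If $F$ does not contain $V_1$, then \eqref{semistable} reads $\xi\leqslant2y(F)+2tk$. Lemmas~\ref{polytope} and \ref{generic} give $\xi\leqslant y(F)+B(F,Q)$, so it suffices to prove
\begin{equation}\label{caseA}
y(F)+2t\rk F\geqslant j\,b(F).
\end{equation}
If $F$ contains $V_1$, then \eqref{semistable} reads $\xi\leqslant2y(F)-2tl$. Now $c(J_1(F))\geqslant l$, so $\xi\leqslant y(F)+B(F,Q)-l$, and it suffices to prove
\begin{equation}\label{caseB}
y'(Q)+2(1-t)\rk Q\geqslant j\,b(Q).
\end{equation}
Let $(G,z)=(F,y)$ in the first case and $(G,z)=(Q,y')$ in the second. Filter $G$ with stable factors of nonincreasing slopes. Both \eqref{caseA} and \eqref{caseB} follow if every factor $P$ satisfies
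\begin{equation}\label{factor}
z(P)+(1-2\delta)\rk P\geqslant j\,b(P).
\end{equation}

\smallskip\noindent\emph{Step 2: the stable factors.} A stable $P$ is simple, so $\sum_i(\frac12\rk P-f_i)^2=\chi(P,P)\leqslant1$, and $b(P)\leqslant1$ by Cauchy--Schwarz. Moreover $2b(P)$ and $\pdeg P+b(P)$ are integers. So if $b(P)>0$, then $b(P)\in\{\frac12,1\}$ and $(\rk P,\pdeg P)/b(P)\in\Z^2$. Lemma~\ref{lattice}, applied to $(\rk P,\pm z(P))/b(P)$, shows that
\begin{equation}\label{small}
\mbox{if }b(P)>0\mbox{ and }|z(P)|\leqslant j\,b(P),\mbox{ then }
\left\{\begin{array}{l}\rk P\geqslant(1-\delta)\sqrt M\,b(P),\\ |z(P)|\leqslant\delta\rk P.\end{array}\right.
\end{equation}

Let $P_0$ be the first factor in the first case, and the last factor in the second. It minimizes $z/\rk$ among the factors. In the first case $P_0$ is a subbundle of $E$. In the second it is the quotient of $E$ by a subbundle containing $V_1$. In both cases Lemma~\ref{generic}, \eqref{euler} and \eqref{Bbound} give $z(P_0)\geqslant-j\,b(P_0)$. Thus either $z(P_0)\geqslant0$, or \eqref{small} applies to $P_0$. It follows that $z(P)\geqslant-\delta\rk P$ for every factor $P$.

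\smallskip\noindent\emph{Step 3: proof of \eqref{factor}.} By Step 2 the left side is at least $(1-3\delta)\rk P>0$. So \eqref{factor} is clear if $b(P)\leqslant0$ or $z(P)>j\,b(P)$. If $z(P)<-j\,b(P)$, then
$$(1-3\delta)\rk P\geqslant\delta\rk P\geqslant-z(P)>j\,b(P).$$
In the remaining case \eqref{small} applies, and $(1-3\delta)(1-\delta)\sqrt M\geqslant j$ finishes the proof. \EPf

\section{Complex reflections in a point}\label{sec-lower}

Let $o$ be a negative vector, and let $\mu$ be a unit complex number which is not a root of unity. Let $g_\mu$ be the isometry induced by the map that multiplies $o$ by $\mu$ and fixes $o^\perp$ pointwise. It has no fixed point on the boundary. Isometries of this kind also provide the lower bound in \cite{WY}.

Suppose that $g_\mu=\sigma_1\cdots\sigma_m$ with $\sigma_i\in\cC_d$. Lift each $\sigma_i$ to an involution $\rho_i\in\U(n,1)$, and put $A=\rho_1\cdots\rho_m$. Then $A$ acts by a scalar $\lambda$ on $o^\perp$ and by $\lambda\mu$ on $o$, with $\lambda^N\mu=\pm1$. In particular neither $\lambda$ nor $\lambda\mu=\pm\lambda^{-n}$ is a root of unity. We keep this notation throughout the section.

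\subsection{A dimension bound}

\begin{prop}\label{scott}
We have $m\geqslant L(n,d)$.
\end{prop}

\Pf The group generated by the $\rho_i$ is irreducible on $\C^N$. Otherwise $A$ would act by the scalar $\lambda$ on a nonzero invariant subspace or quotient, where it must have determinant $\pm1$. So the group has no nonzero fixed vector in the self-dual module $X=\mathfrak{sl}_N(\C)$.

Scott's inequality \cite{Sc} states that if a group is generated by elements $\gamma_i$ with product 1, and has no nonzero fixed vector in a finite-dimensional module $X$ or in its dual, then $\sum_i{\rm codim}\,X^{\gamma_i}\geqslant2\dim X$. For $\rho_1,\dots,\rho_m,A^{-1}$ this reads $2md(N-d)+2n\geqslant2(N^2-1)$, that is $md(N-d)\geqslant n(n+1)$. \EPf

\subsection{Central involutions and complex symmetries}

\begin{prop}\label{rankone}
If $d\in\{1,n\}$ and $|\arg(-\mu)|<\pi/n$, then $m\neq n+1$.
\end{prop}

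\Pf Suppose that $m=N$. Choose the lifts $\rho_i(Z)=Z-2\e\la Z,v_i\ra v_i$ with $\la v_i,v_i\ra=\e$, where $\e=1$ if $d=1$ and $\e=-1$ if $d=n$. As $I-A$ is invertible, the $v_i$ form a basis. We use Wall's form \cite{Wa},
$$\omega(X,Y)=\e\la(I-A)^{-1}X,Y\ra.$$
Define $Z_i$ by requiring $\la Z_i,v_j\ra$ to be $0$ for $j>i$, $\e/2$ for $j=i$, and $\la v_i,v_j\ra$ for $j<i$. Then $AZ_i=Z_i-v_i$. So in the basis $(v_i)$ the matrix of $\omega$ is triangular, with all diagonal entries equal to $\frac12$.

In an orthonormal eigenbasis of $A$, the matrix of $\omega$ is diagonal, with entries $\e/(1-\lambda)$ ($n$ times) and $-\e/(1-\lambda\mu)$. These two numbers have real parts $\e/2$ and $-\e/2$, and their arguments $\alpha$ and $\beta$ satisfy $e^{2i(\alpha-\beta)}=\mu\neq1$. They therefore span a sector $\Sigma\subset\C\setminus\{0\}$ of angle less than $\pi$. It contains $\omega(X,X)$ for all $X\neq0$, and in particular it contains $\frac12$. We measure arguments continuously in $\Sigma$ from the positive real axis, so that $|\alpha|+|\beta|=|\alpha-\beta|<\pi$.

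The matrix of $\omega$ in any basis has its eigenvalues in $\Sigma$. The sum of their arguments depends continuously on the basis. It is constant modulo $2\pi$, since a change of basis multiplies the determinant by a positive number. As ${\rm GL}_N(\C)$ is connected, the sum is constant, and so $n\alpha+\beta=0$.

Since $\cos\alpha$ and $\cos\beta$ have opposite signs, it follows that $|\beta|>\pi/2$. Hence $2|\alpha-\beta|=2(1+\frac1n)|\beta|$ lies in $(\pi+\pi/n,2\pi)$. This contradicts the hypothesis on $\mu$. \EPf

\subsection{Involutions fixing a complex line}

\begin{prop}\label{parity}
If $n\equiv3\pmod4$ and $d=n-1$, then $m\neq(n+3)/2$.
\end{prop}

\Pf Suppose that $m=(n+3)/2$. Then $m$ is odd, $N=2m-2$ and $M=2m-4$. Choose the lift $\rho_i$ whose $(-1)$-eigenspace is the plane $P_i$ of signature $(1,1)$.

We first show that $P_1\cap P_2=0$. The map $\rho_1\rho_2$ fixes $(P_1\cap P_2)\oplus(P_1+P_2)^\perp$ pointwise. If $P_1\cap P_2\neq0$, this space has codimension at most 2, so the fixed space of $\rho_1\cdots\rho_{m-1}$ has codimension at most $2+2(m-3)=N-2$. It then contains a nonzero $Z\in o^\perp$. But this gives $\rho_mZ=\lambda Z$, which is impossible.

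The complex lines fixed by $\sigma_1$ and $\sigma_2$ thus have disjoint closures. They have a common perpendicular geodesic, which both involutions reverse. After conjugation its endpoints are $q_0$ and $q_\infty$, and Proposition~\ref{reduction}(2) gives
$$\theta(g_\mu)\in\cP_m(M-1)=-\cP_m(1).$$
To compute $\theta(g_\mu)$ we may conjugate by $S$ and assume that $o=(1,0,-1)$. The definition then gives $\theta(g_\mu)=-\zeta I$, with $\zeta=|1-\mu|/(1-\mu)$. So $\zeta I\in\cP_m(1)$ and ${\rm Re}\,\zeta>0$.

This means that $R_{t_1}\cdots R_{t_{M+1}}=e^{2\pi i\tau}I$ with $\tau\in[0,1)$ and $t_j\in[0,1]$, where $m$ of the $t_j$ equal $\frac12$, and
$$\zeta=\exp\Bigl(i\pi\Bigl(\sum_jt_j-\frac{M+1}2+2\tau\Bigr)\Bigr).$$
If $\tau=0$, then $\sum t_j$ is an integer and $\zeta=\pm i$. So $\tau>0$. Complex conjugation replaces $(t_j,\tau,\zeta)$ by $(1-t_j,1-\tau,\bar\zeta)$, and the integer $\kappa=\sum t_j-M\tau$ by $1-\kappa$. Both integers are nonnegative by Lemma~\ref{monotone}, so we may assume that $\kappa=0$. Then $t_j\leqslant\tau$ for all $j$. Hence $\tau\geqslant\frac12$ and $M\tau\leqslant\frac m2+(m-3)\tau$, that is $0\leqslant N(\tau-\frac12)\leqslant1$. It follows that $\zeta=i\exp(i\pi N(\tau-\frac12))$ has nonpositive real part, a contradiction. \EPf

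\section{Involution length}\label{sec-length}

We now prove the theorems stated in the introduction. Proposition~\ref{scott} gives $\ell(n,d)\geqslant L$ in all cases. Also $L\geqslant4n/(n+1)$, so $L\geqslant3$ always, and $L\geqslant4$ when $n\geqslant4$.

\medskip\noindent{\em Proof of Theorem~\ref{four}.} We have $\ell(n,d)\geqslant4$ in all cases. Indeed $L=3$ only for $n=2$ and for $(n,d)=(3,2)$, where Propositions~\ref{rankone} and \ref{parity} exclude three factors. Since $M-2(r-1)=|n+1-2d|$, parts (1) and (2) follow from Corollary~\ref{upper}, combined with Proposition~\ref{diagonal}(1) and with Proposition~\ref{threshold} (for $4\delta<\e$) respectively. In (3) we have $4d(N-d)=N^2-(N-2d)^2<n(n+1)$, so $L\geqslant5$. \EPf

\noindent{\em Proof of Theorem~\ref{main}.} If $r=1$, then $L=n+1$, and $\ell(n,d)\leqslant n+2$ by Proposition~\ref{diagonal}(2) and Corollary~\ref{upper}. If $2r\geqslant n$, then $\ell(n,d)=4$ by Theorem~\ref{four}(1). This is at most $L+1$, and it equals $L$ when $n\geqslant4$. Condition \eqref{criterion} forces $r\geqslant4$, so it needs no further discussion in these two cases.

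Assume now that $r\geqslant2$ and $2r<n$, so that $n\geqslant5$. We have $L=\lceil f(r)/r\rceil$, where
$$f(r)=\frac{n(n+1)}{n+1-r}=n+r+\frac{r(r-1)}{n+1-r}.$$
Since $(r-1)/(n-r)<r/(n+1-r)$,
$$\frac{(n-1)^2}{n-r}+5=n+r+3+\frac{(r-1)^2}{n-r}<f(r)+3.$$
So $mr\geqslant f(r)+3$ implies $(mr-5)(n-r)>(n-1)^2$. It also implies $m\geqslant5$, because $4(r-1)(n-r)\leqslant(n-1)^2$. For such $m$, Proposition~\ref{five} and Corollary~\ref{upper} give $\ell(n,d)\leqslant m$. We may take $m=L$ under \eqref{criterion}, and $m=L+1$ whenever $r\geqslant3$. If $r=2$, then $2L\geqslant n+3$, and the second case of Proposition~\ref{five} applies with $m=L+1$.

It remains to count, for large $n$, the values of $d$ with $\ell(n,d)\neq L$. Those with $L=4$ satisfy $|N-2d|\leqslant\sqrt N$, so there are $o(\sqrt n)$ of them by Theorem~\ref{four}(2). The others satisfy $L\geqslant5$ and
$$0\leqslant Lr-f(r)<3.$$
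If $r\leqslant n^{2/3}$, then $(L-1)r$ lies in $[n,n+2n^{1/3}+3]$, so $r$ divides an integer in this interval. By the divisor bound there are $O(n^{2/5})$ such $r$. If $r>n^{2/3}$, then $L\leqslant2n^{1/3}+1$. Since $f'<4$ on $[1,N/2]$, the function $Lr-f(r)$ has derivative greater than 1 there for each fixed $L\geqslant5$, so each $L$ accounts for at most three values of $r$. Each $r$ corresponds to at most two values of $d$, and the total is $o(\sqrt n)$. \EPf

\noindent{\em Proof of Theorem~\ref{extreme}.} We have $L=n+1$ in (1), and $L=\lceil\frac{n+2}2+\frac1{n-1}\rceil=\frac{n+3}2$ in (2). By Propositions~\ref{scott}, \ref{rankone} and \ref{parity}, a suitable $g_\mu$ needs more than $L$ factors. By Theorem~\ref{main}, $L+1$ factors always suffice. \EPf

\end{document}
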